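# Sharp isoperimetric stability in convex cones from the Knothe map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Figalli–Indrei stability theorem for the relative isoperimetric inequality in a convex cone. It covers every open convex cone, including $\mathbb R^n$. It uses the explicit Knothe map, the divergence theorem and Fourier inversion, and needs no optimal transport, regularity theory, compactness argument or earlier stability theorem. The proof also gives the strong form of the inequality, which controls the normal, with no regularity assumption on the cone.

## 1. Introduction

Let $n\ge2$ and $0\le k\le n$. Let $\mathcal C=\mathbb R^k\times\tilde{\mathcal C}$, where $\tilde{\mathcal C}\subset\mathbb R^{n-k}$ is an open convex cone containing no lines. Every open convex cone has this form after a rotation. Let $B$ be the open unit ball, and put
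$$K=B\cap\mathcal C,\qquad L=\mathbb R^k\times\{0\}.$$
For a set $E\subset\mathcal C$ of finite perimeter with $0<|E|<\infty$, let $\partial^*E$ be its reduced boundary and $\nu$ its outer unit normal. Put
$$\Sigma=\partial^*E\cap\mathcal C,\qquad P(E|\mathcal C)=\mathcal H^{n-1}(\Sigma),\qquad 
\mu(E)=\frac{P(E|\mathcal C)}{n|K|^{1/n}|E|^{(n-1)/n}}-1 .$$
Lions and Pacella [LP] proved that $\mu(E)\ge0$. Our aim is the following theorem.

**Theorem 1** (Figalli–Indrei [FI, Theorem 1.2]). *If $s>0$ satisfies $|E|=|sK|$, then*
$$\inf_{a\in L}\frac{|E\,\Delta\,(sK+a)|}{|E|}\le C(n,\mathcal C)\sqrt{\mu(E)}.$$

The exponent cannot be improved in general, and the constant must depend on the cone [FI, §1.4].

We prove a stronger statement. For a number or vector $z$, write $[z]=\min\{1,|z|\}$. Integrals over boundaries are taken with respect to $\mathcal H^{n-1}$.

**Theorem 2.** *If $|E|=|K|$ and $D=P(E|\mathcal C)-n|K|$, then*
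$$\inf_{a\in L}\left\{|E\,\Delta\,(K+a)|^2+\int_\Sigma[x-a-\nu]^2\right\}\le C(n,\mathcal C)\,D .$$

Theorem 1 follows by applying Theorem 2 to $E/s$, for which $D=n|K|\mu(E)$. Since $\big|\nu-y/|y|\big|\le2[y-\nu]$, Theorem 2 also gives the *strong form*
$$\inf_{a\in L}\int_\Sigma\Big|\nu-\frac{x-a}{|x-a|}\Big|^2\le C(n,\mathcal C)\,D. \tag{1}$$

### Previous results

For $\mathcal C=\mathbb R^n$, Theorem 1 was proved by Fusco, Maggi and Pratelli [FuMP] by symmetrization. Other proofs use the Brenier map (Figalli–Maggi–Pratelli [FiMP], who treat all anisotropic perimeters) or regularity theory for almost minimizers (Cicalese–Leonardi [CL]). Fusco and Julin [FJ] proved (1) in this case. Hensel and Laux [HL] recently proved both statements by a calibration argument, which uses $BV$ slicing, spherical harmonics and compactness.

For general cones, the proof in [FI] imports from [FiMP] the estimates for the Brenier map, a $BV$ trace inequality, and a surgery that replaces $E$ by a subset with a good trace constant. A case analysis and a bootstrap then show that the resulting translation is close to $L$.

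Cinti, Glaudo, Pratelli, Ros-Oton and Serra [CGPRS] proved a weighted analogue by the ABP method, again with a surgery and a case analysis. Carazzato, Pascale and Pozzetta [CPP] proved (1) for piecewise $C^2$ cones, using Theorem 1 and $\varepsilon$-regularity.

### What is new

We start from Gromov's proof of the isoperimetric inequality by the Knothe map [MS], which Morgan [Mo] observed to work in cones. For stability, this map was set aside in favour of Brenier's (see [FiMP, §1.5] and [FI, §1.1]), because Gromov's computation does not control its off-diagonal derivatives. Three observations give the short proof.

1. **The off-diagonal derivatives are not needed.** The first component of a Knothe map depends on one variable, so its whole gradient is controlled. Moreover, on $\Sigma$ every Knothe map is close to the same vector $\nu$, whatever coordinates are used to build it. Letting each coordinate come first in turn gives $\nu\approx x-a$. This removes optimal transport, and all our transport maps are smooth.
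2. **No surgery is needed.** For bounded functions, $E$ itself satisfies a trace inequality up to an additive error of order $D$. The idea that a small deficit should yield a trace inequality comes from [FiMP].
3. **The centre is located by the divergence theorem.** Testing with the fields $\varphi(x-a)\,x$, which are tangent to $\partial\mathcal C$, bounds the distance from $a$ to $L$. This replaces the case analysis and the bootstrap.

To our knowledge, (1) is also new for cones that are not piecewise $C^2$. The first observation uses the roundness of $B$, and we make no claim about general anisotropic perimeters.

## 2. Tools

### The divergence theorem

We use two textbook facts about sets of finite perimeter [Ma, Chapter 15]. The Gauss–Green formula holds for compactly supported Lipschitz fields. Also, for $x\in\partial^*E$, the sets $(E-x)/\rho$ converge in $L^1_{\rm loc}$ to $\{z:z\cdot\nu(x)\le0\}$ as $\rho\to0$.

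If $x\in\partial^*E\cap\partial\mathcal C$, the second fact forces $\nu(x)$ to be the outer normal of any half-space supporting $\mathcal C$ at $x$. Since $\mathcal C$ is a cone, it follows that $x\cdot\nu(x)=0$, and that $z\cdot\nu(x)\le0$ for all $z\in\overline{\mathcal C}$. Hence
$$\int_E\operatorname{div}X\le\int_\Sigma X\cdot\nu\qquad\text{if $X$ takes values in }\overline{\mathcal C}, \tag{2}$$
$$\int_E\operatorname{div}X=\int_\Sigma X\cdot\nu\qquad\text{if $X(x)$ is always a scalar multiple of }x. \tag{3}$$
Here $X$ may be any bounded, locally Lipschitz field on $\mathbb R^n$ with $(\operatorname{div}X)_-\in L^1(E)$. To see this, apply Gauss–Green to $\chi_RX$, where $\chi_R\uparrow1$ are cutoffs with $|\nabla\chi_R|\le1/R$, and let $R\to\infty$.

### The Knothe map

Call a smooth map $T$ *triangular* if each $T_i$ depends only on $x_1,\dots,x_i$ and $\lambda_i:=\partial_iT_i>0$. Then $\operatorname{div}T=\sum_i\lambda_i$, and the Jacobian is $J=\prod_i\lambda_i$. The next lemma is the classical construction of Knothe and Rosenblatt [K, R], applied to smooth densities.

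**Lemma 3.** *Let $F\subset\mathbb R^n$ be measurable with $0<|F|<\infty$, let $r=|K|/|F|$, and let $\eta>0$. In any orthonormal coordinates there is a triangular diffeomorphism $T:\mathbb R^n\to K$ with $\|J-r\mathbf 1_F\|_{L^1(\mathbb R^n)}\le\eta$.*

*Proof.* Take a smooth $w:\mathbb R^n\to[0,1]$ with $\{w>0\}=K$, and put $m=\int w$. Let $g=\frac m{|F|}\mathbf 1_F*\gamma$, where $\gamma$ is a centred Gaussian probability density. Choosing $m$ close to $|K|$ and $\gamma$ narrow, we have $\|g-r\mathbf 1_F\|_{L^1}\le\eta/2$.

Let $g_i(x_1,\dots,x_i)=\int g\,dx_{i+1}\cdots dx_n$, so that $g_0=m$ and $g_n=g$. Define
$$\Phi_i(x)=\frac1{g_{i-1}(x_1,\dots,x_{i-1})}\int_{-\infty}^{x_i}g_i(x_1,\dots,x_{i-1},t)\,dt .$$
The map $\Phi:\mathbb R^n\to(0,1)^n$ is triangular, with Jacobian $\prod_i g_i/g_{i-1}=g/m$. It is bijective, as one sees by solving for $x_1,x_2,\dots$ in turn. So it is a diffeomorphism.

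The same formula with $w$ in place of $g$ gives a triangular diffeomorphism $\Psi:K\to(0,1)^n$ with Jacobian $w/m$. Here we use that, by convexity of $K$, each integrand is positive exactly on an open interval.

Put $T=\Psi^{-1}\circ\Phi$. Then $J=g/w(T)\ge g$. Since $\int J=|K|=\int r\mathbf 1_F$,
$$\|J-r\mathbf 1_F\|_{L^1}=2\int(r\mathbf 1_F-J)_+\le2\|r\mathbf 1_F-g\|_{L^1}\le\eta.\qquad\square$$

Let $F\subset E$ have positive measure, and let $f:\mathbb R^n\to[0,1]$ be locally Lipschitz and vanish on $E\setminus F$. Gromov's argument gives
$$n\Big(\frac{|K|}{|F|}\Big)^{1/n}\int_Ef\le\int_\Sigma f+\int_E|\nabla f|. \tag{4}$$
Indeed, we may assume that the right side is finite. With $T$ from Lemma 3, the arithmetic–geometric mean inequality, (2) for $X=fT$, and $|T|\le1$ give
$$n\int_FfJ^{1/n}\le\int_Ef\operatorname{div}T\le\int_\Sigma f+\int_E|\nabla f|.$$
As $\eta\to0$ we have $J^{1/n}\to r^{1/n}$ in $L^1(F)$, which proves (4). The case $f=1$, $F=E$ is the Lions–Pacella inequality.

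### A trace inequality with an error term

**Lemma 4.** *Let $|E|=|K|$ and $D=P(E|\mathcal C)-n|K|$. If $f:\mathbb R^n\to[0,1]$ is locally Lipschitz and $|E\cap\{f>0\}|\le|E|/2$, then*
$$\int_Ef+\int_\Sigma f\le7n\Big(D+\int_E|\nabla f|\Big).$$

*Proof.* Put $I=\int_E|\nabla f|$. Apply (4) to $f$ with a set $F$ of measure $|K|/2$, and to $1-f$ with $F=E$. This gives
$$n2^{1/n}\int_Ef\le\int_\Sigma f+I,\qquad\quad \int_\Sigma f\le D+n\int_Ef+I .$$
Since $n(2^{1/n}-1)\ge\log2>\frac12$, adding these yields $\int_Ef\le2D+4I$. Inserting this bound in the second inequality proves the lemma. $\square$

## 3. Proof of Theorem 2

Fix any $\delta>D$. It suffices to show that the infimum in Theorem 2 is $\lesssim\delta$, where $\lesssim$ means $\le$ up to a constant depending only on $n$ and $\mathcal C$.

The infimum is at most $4|K|^2+n|K|+\delta$. We may therefore assume that $\delta\le\delta_0$, where $\delta_0=\delta_0(n,\mathcal C)\le1$ is chosen in Step 3. Then
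$$n|K|\le\mathcal H^{n-1}(\Sigma)\le n|K|+1.$$
So by Cauchy–Schwarz, $\int h^2\lesssim\delta$ implies $\int|h|\lesssim\sqrt\delta$, both on $E$ and on $\Sigma$. Note also that $[\,\cdot\,]$ satisfies the triangle inequality.

### Step 1. One direction

Fix a unit vector $\omega$ and orthonormal coordinates in which $\omega$ is the first basis vector. Let $T=T^\omega$ be the map of Lemma 3 for $F=E$ and $\eta=\delta$. Put $q=|\sqrt{\lambda_1}-1|$. The arithmetic–geometric mean inequality for the numbers $\sqrt{\lambda_i}$ gives
$$q^2\le\sum_i\big(\sqrt{\lambda_i}-1\big)^2\le\operatorname{div}T+n-2nJ^{1/(2n)}\le\operatorname{div}T-n+2n|J-1| .$$
On $\Sigma$ we have $\frac12|T-\nu|^2\le1-T\cdot\nu$, because $|T|\le1$. Integrate these two inequalities, add them, and use (2):
$$\int_Eq^2+\frac12\int_\Sigma|T-\nu|^2\le P(E|\mathcal C)-n|E|+2n\delta\lesssim\delta. \tag{5}$$

Let $u(x)=(x-T(x))\cdot\omega$. This function depends only on $x\cdot\omega$, so
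$$|\nabla u|=|1-\lambda_1|\le q^2+2q.$$
Let $a_\omega$ be a median of $u$ on $E$. Lemma 4 applies to both functions $f=[(u-a_\omega)_\pm]^2$, and almost everywhere
$$|\nabla f|\le2\sqrt f\,(q^2+2q)\le\frac f{14n}+(56n+2)\,q^2 .$$
The term $f/(14n)$ is absorbed by the left side of Lemma 4. Adding the two resulting estimates and using (5), we get
$$\int_E[u-a_\omega]^2+\int_\Sigma[u-a_\omega]^2\lesssim\delta. \tag{6}$$
By (5) we may replace $T$ by $\nu$ on $\Sigma$:
$$\int_\Sigma[(x-\nu)\cdot\omega-a_\omega]^2\lesssim\delta. \tag{7}$$
The constants do not depend on $\omega$.

### Step 2. All directions

The map $T^\omega$ no longer appears in (7). Let $e_1,\dots,e_n$ be the standard basis, put $a=(a_{e_1},\dots,a_{e_n})$, and sum (7) over $\omega=e_1,\dots,e_n$. Since $[z]^2\le\sum_i[z_i]^2$,
$$\int_\Sigma[x-a-\nu]^2\lesssim\delta. \tag{8}$$
(If $\mathcal C=\mathbb R^n$, translate $E$ so that $a=0$ and go directly to Step 4.)

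We claim that for every $G\in C_c^\infty(\mathbb R^n)$,
$$\Big|\int_EG(x-a)\,dx-\int_KG\Big|\le C(n,\mathcal C,G)\sqrt\delta. \tag{9}$$
Comparing (7) with (8), and using $\mathcal H^{n-1}(\Sigma)\ge n|K|$, gives $[a_\omega-a\cdot\omega]\lesssim\sqrt\delta$ for every $\omega$. So (6) gives
$$\int_E[(x-a)\cdot\omega-T^\omega\cdot\omega]\lesssim\sqrt\delta .$$
Let $\xi=t\omega$ with $t\ge0$. By the change of variables $y=T^\omega(x)$, the integrals $\int_Ee^{i\xi\cdot T^\omega}dx$ and $\int_Ke^{i\xi\cdot y}dy$ differ by at most $\|J-\mathbf 1_E\|_{L^1}\le\delta$. Since $|e^{it\alpha}-e^{it\beta}|\le(2+t)[\alpha-\beta]$, we obtain
$$\Big|\int_Ee^{i\xi\cdot(x-a)}dx-\int_Ke^{i\xi\cdot y}dy\Big|\lesssim(1+|\xi|)\sqrt\delta\qquad\text{for all }\xi\in\mathbb R^n.$$
Now (9) follows by writing $G(y)=\int\hat G(\xi)e^{i\xi\cdot y}d\xi$, where $\hat G$ is rapidly decreasing.

### Step 3. The centre is close to $L$

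Translating $E$ and $a$ by the same vector of $L$ preserves (8) and (9). So we may assume that $a\in L^\perp$.

Let $\varphi\in C_c^\infty(B)$. Write $y=x-a$ and consider the field
$$X(x)=\varphi(x-a)\,x=\varphi(y)\,y+\varphi(y)\,a .$$
Constants $C_\varphi$ below depend only on $n$, $\mathcal C$ and $\varphi$. Since $\varphi(\nu)=0$, on $\Sigma$ we have
$$|X|\le(1+|a|)\,|\varphi(y)|\le C_\varphi(1+|a|)\,[y-\nu].$$
Hence (3) and (8) give $\big|\int_E\operatorname{div}X\big|\le C_\varphi(1+|a|)\sqrt\delta$.

On the other hand, $\operatorname{div}X=G_0(y)+a\cdot\nabla\varphi(y)$, where $G_0(y)=\operatorname{div}(\varphi(y)y)$. Applying (3) to the set $K$ shows that $\int_KG_0=0$. Therefore (9), applied to $G_0,\partial_1\varphi,\dots,\partial_n\varphi$, yields
$$\Big|a\cdot\int_K\nabla\varphi\Big|\le C_\varphi(1+|a|)\sqrt\delta. \tag{10}$$

The linear space $V=\{\int_K\nabla\varphi:\varphi\in C_c^\infty(B)\}$ contains $L^\perp$. Indeed, if $z\perp V$, then the distributional derivative $\partial_z\mathbf 1_{\mathcal C}$ vanishes in $B$, and hence in $\mathbb R^n$ by scaling. So the open convex set $\mathcal C$ is invariant under translation along $\mathbb Rz$. As $\tilde{\mathcal C}$ contains no lines, $z\in L$.

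We can thus fix $\varphi_{k+1},\dots,\varphi_n\in C_c^\infty(B)$, depending only on $\mathcal C$, with $\int_K\nabla\varphi_j=e_j$. Using them in (10) gives $|a|\lesssim(1+|a|)\sqrt\delta$. If $\delta_0$ is small enough, this implies $|a|\lesssim\sqrt\delta$. Then (8) gives
$$\int_\Sigma[x-\nu]^2\lesssim\delta. \tag{11}$$

### Step 4. The symmetric difference

The field $Y(x)=x/\max\{1,|x|\}^n$ is bounded and Lipschitz, and $Y(\nu)=\nu$. So $|Y(x)\cdot\nu-1|\lesssim[x-\nu]$ on $\Sigma$. Also $\operatorname{div}Y=n\mathbf 1_B$ almost everywhere. By (3) and (11),
$$n|E\cap K|=\int_\Sigma Y\cdot\nu\ge\mathcal H^{n-1}(\Sigma)-C\sqrt\delta\ge n|K|-C\sqrt\delta ,$$
with $C=C(n,\mathcal C)$. Hence
$$|E\,\Delta\,K|=2\big(|K|-|E\cap K|\big)\lesssim\sqrt\delta.$$
We have translated $E$ only along $L$, so this estimate and (11) prove Theorem 2, and with it Theorem 1. $\blacksquare$

**Remark.** Both theorems apply to every measurable $E\subset\mathcal C$ with $0<|E|<\infty$ and finite distributional perimeter $P(E|\mathcal C)$ in $\mathcal C$, because such a set has finite perimeter in $\mathbb R^n$. Indeed, for $z\in\mathcal C$ and $t>0$,
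$$|E\,\Delta\,(E-tz)|=2|E\setminus(E-tz)|\le2\int_{\mathcal C}|\mathbf 1_E(x+tz)-\mathbf 1_E(x)|\,dx\le2t|z|\,P(E|\mathcal C),$$
and $\mathcal C$ contains a basis of $\mathbb R^n$.
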